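\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{{\mathcal M}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[A matrix proof of Xu's Grothendieck inequality]
{A matrix proof of the operator space Grothendieck inequality for
noncommutative $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xu's Grothendieck theorem for jointly completely
bounded bilinear forms on subspaces of $L_p(M)$, where $2<p<\infty$ and $M$
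is an arbitrary von Neumann algebra. All six equivalent conditions are
recovered, and their best constants agree within a factor $8$ for every $p$.
The main implication is obtained by evaluating the form on two explicit
block matrices built from permutation matrices. Generalized circular
systems, free Rosenthal inequalities, ultraproducts and vector-valued
$L_p$-spaces over QWEP algebras are not needed.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\noindent{\bf Plan:}
\begin{itemize}
\item[0.] Introduction
\item[1.] Preliminaries
\item[2.] Decomposition into a row part and a column part
\item[3.] A noncommutative Khintchine inequality
\item[4.] Proof of Theorem \ref{G}
\item[5.] An application
\end{itemize}

\section{Introduction}

Pisier and Shlyakhtenko \cite{PS} showed that every jointly completely
bounded (j.c.b.) bilinear form $u$ on a pair of exact operator spaces is
dominated by four states:
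\[
 |u(a,b)|\le K\Big[\big(f_1(aa^*)\,g_1(b^*b)\big)^{1/2}
 +\big(f_2(a^*a)\,g_2(bb^*)\big)^{1/2}\Big].
\]
Haagerup and Musat \cite{HM} proved the same for arbitrary C*-algebras. Both
arguments pass through type III factors. Later, Regev and Vidick \cite{RV}
used finite matrices to reduce these two theorems to earlier inequalities of
Junge and Pisier \cite{JP} and of Haagerup \cite{H}, respectively.

The corresponding theorem for subspaces of noncommutative $L_p$-spaces is due
to Xu \cite{X}, and his proof is the only one we know of. The purpose of this
paper is to give a simpler one.

Throughout, $2<p<\infty$, $M$ is a von Neumann algebra, and $E,F$ are closed
subspaces of the Haagerup space $L_p(M)$. For a finite sequence $a=(a_k)$ in
$L_p(M)$ and positive numbers $\mu=(\mu_k)$, write $\mu^sa=(\mu_k^sa_k)$ and
\begin{gather*}
 \|a\|_C=\Big\|\Big(\sum_k a_k^*a_k\Big)^{1/2}\Big\|_p,\qquad
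 \|a\|_R=\Big\|\Big(\sum_k a_ka_k^*\Big)^{1/2}\Big\|_p,\\
 [a]_\mu=\|\mu^{1/2}a\|_C+\|\mu^{-1/2}a\|_R .
\end{gather*}
A bilinear form $u$ on $E\times F$ defines a map $\wt u:E\to F^*$, and
$\|u\|_{jcb}=\|\wt u\|_{cb}$. We write $\gamma_X(\wt u)$ for the infimum of
$\|v\|_{cb}\|w\|_{cb}$ over the factorizations $\wt u=wv$ through $X$. In
this notation $R_p$ and $C_p$ stand for $p$-row and $p$-column spaces of
arbitrary dimension.

\begin{thm}[Xu]\label{G}
For a bilinear form $u:E\times F\to\mathbb C$, if one of the following
conditions holds with a finite constant, then all of them do.
\begin{enumerate}[{\rm i)}]
\item $\|u\|_{jcb}\le K_1$.
\item For all finite sequences $a$ in $E$, $b$ in $F$ and $\mu$ in
$(0,\infty)$,
\begin{equation}\label{G2}
 \Big|\sum_k u(a_k,b_k)\Big|\le K_2\,[a]_\mu\,[b]_\mu .
\end{equation}
\item Some positive functionals $f_1,f_2,g_1,g_2$ of norm at most $1$ on
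$L_{p/2}(M)$ satisfy, for all $a\in E$ and $b\in F$,
\[
 |u(a,b)|\le K_3\Big[\big(f_1(aa^*)\,g_1(b^*b)\big)^{1/2}
 +\big(f_2(a^*a)\,g_2(bb^*)\big)^{1/2}\Big].
\]
\item For all $a,b,\mu$ as in {\rm ii)},
\[
 \Big|\sum_k u(a_k,b_k)\Big|\le K_4\Big[\|a\|_R\,\|b\|_C
 +\|\mu^{1/2}a\|_C\,\|\mu^{-1/2}b\|_R\Big].
\]
\item $u=u_1+u_2$ for bilinear forms with $\gamma_{R_p}(\wt u_1)\le K_5$ and
$\gamma_{C_p}(\wt u_2)\le K_5$.
\item $\gamma_{R_p\oplus_pC_p}(\wt u)\le K_6$.
\end{enumerate}
The best constants satisfy
\begin{equation}\label{constants}
 K_2\le 2^{2/p}K_1,\qquad K_2\le K_4\le K_3\le 2K_2,\qquad
 K_1\le K_6\le 2K_5\le 4K_2 .
\end{equation}
In particular, $K_i\le 8K_j$ for all $i,j$.
\end{thm}

This is \cite[Theorem 0.1]{X}, with explicit values for the absolute
constants. The difficult implication is i) $\Rightarrow$ ii). Xu tests $u$
against a generalized circular system. He deduces a Khintchine inequality for
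this system from its modular theory and from a Rosenthal inequality for free
variables (see \cite{JPX}). The algebra generated by the system is not
injective. To amplify $u$ by it he therefore needs its QWEP property,
Raynaud's ultrapowers of $L_p$-spaces \cite{R}, and Junge's vector-valued
$L_p$-spaces and Fubini theorem for QWEP algebras.

We test $u$ against finite matrices, for which amplification is immediate.
The idea of absorbing the weights $\mu_k$ into a finite diagonal matrix is
that of Regev and Vidick \cite{RV}, whose paper is the closest to this one in
method. They use the embezzling state of van Dam and Hayden \cite{DH}. We use
instead blocks of equal mass and geometrically varying size, in the spirit of
\cite{LTW}; with this choice the $L_p$-norms are easy to compute.

The unweighted inequalities to which \cite{RV} appeals concern $p=\infty$.
For finite $p$ one could use random signs, but this gives a constant of order
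$p$. Uniformity in $p$ comes from our main tool, Theorem \ref{khin}, a
Khintchine inequality for permutation matrices. Its proof combines the free
group estimate of Haagerup and Pisier \cite{HP} with the truncation of
Dirksen and Ricard \cite[Lemma 2.1]{DR}. Testing bilinear forms on
asymptotically free matrices goes back to \cite{JP}, and the use of finite
quotients of the free group to Wassermann \cite{W}. The observation that joins
these ideas is that a Haagerup $L_p$-norm is determined by a single value of a
distribution function. After truncation, that value is controlled by one high
moment, which is the same for the free group and for a suitable finite
quotient. Thus all von Neumann algebras and all $p$ are treated at once.

Section \ref{prelim} lists the standard facts that we use; everything else is
proved. In Section \ref{dec}, one application of the Hahn--Banach theorem
produces both the decomposition of $u$ and the four functionals. This replaces
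the tensor norm of \cite[Section 2]{X}. Section \ref{sec-khin} contains the
Khintchine inequality and Section \ref{pfG} the proof of Theorem \ref{G}. In
Section \ref{appli} the same matrices give the difficult implication of Xu's
little Grothendieck theorem.

\section{Preliminaries}\label{prelim}

We denote by $q'$ the index conjugate to $q$, and we put $r=(p/2)'$, so that
\[
 \frac1r+\frac2p=1 .
\]

\medskip\noindent{\bf 1.1.} {\it Noncommutative $L_p$-spaces} :

\medskip
The references here are \cite{T} and \cite{FK}. Let $\M$ be a von Neumann
algebra with a normal semifinite faithful trace $\tau$. The distribution
function of a $\tau$-measurable operator $x$ is
$\Delta_t(x)=\tau\big(1_{(t,\infty)}(|x|)\big)$, $t\ge0$. It does not increase
when $x$ is multiplied on either side by a contraction. Moreover, if $e$ is a
projection,
\begin{equation}\label{distr}
 \Delta_{s+t}(x+y)\le\Delta_s(x)+\Delta_t(y),\qquad
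 \Delta_0(xe)\le\tau(e),\qquad \Delta_0(ex)\le\tau(e).
\end{equation}

By construction, $L_p(M)$ is a space of $\tau$-measurable operators affiliated
with such an algebra $\M$, the crossed product of $M$ by a modular group. Its
norm is given by
\begin{equation}\label{haag}
 \|x\|_p^p=t^p\,\Delta_t(x)\qquad\text{for every }t>0
\end{equation}
(see \cite[Lemma 4.8]{FK}). For $M_N\ot M$, the corresponding pair is
$(M_N\ot\M,\Tr\ot\tau)$. H\"older's inequality holds, and the dual of
$L_{p/2}(M)$ is $L_r(M)$ under the pairing $\tr(hx)$, where $\tr$ is the
canonical functional on $L_1(M)$.

\medskip\noindent{\bf 1.2.} {\it Vector-valued Schatten classes} :

\medskip
For operator spaces $X,Y$ and $1<q<\infty$, Pisier's norms $S_q^N[X]$ on
$M_N(X)$ have the following properties \cite[Chapters 1 and 2]{P1}.
\begin{enumerate}[(a)]
\item $\|x\|_{S_q^N[X]}$ is the infimum of
$\|\beta\|_{2q}\|y\|_{M_N(X)}\|\beta'\|_{2q}$ over $x=\beta y\beta'$ with
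$\beta,\beta'\in M_N$.
\item $S_q^N[X]^*=S_{q'}^N[X^*]$ under the pairing
$\sum_{i,j}\xi_{ij}(x_{ij})$.
\item $\|v\|_{cb}=\sup_N\|\id\ot v:S_q^N[X]\to S_q^N[Y]\|$ for $v:X\to Y$.
\item $S_q^N[X\oplus_qY]=S_q^N[X]\oplus_qS_q^N[Y]$.
\end{enumerate}
We give $L_p(M)$ its natural operator space structure \cite{P1,P2}. For this
structure, the norm of $S_p^N[E]$ is the norm $\|\cdot\|_p$ of
$L_p(M_N\ot M)$.

The next lemma is the matrix case of an estimate in \cite[Section 5]{X}. It is
the only consequence of joint complete boundedness that we need.

\begin{lem}\label{test}
If $A\in M_N(E)$, $B\in M_N(F)$ and $\alpha_1,\dots,\alpha_N>0$, then
\[
 \Big|\sum_{i,j}\alpha_i\alpha_j\,u(A_{ij},B_{ij})\Big|
 \le\|u\|_{jcb}\Big(\sum_i\alpha_i^{2r}\Big)^{1/r}\|A\|_p\,\|B\|_p .
\]
\end{lem}

\begin{proof}
By (c), $\xi=(\wt u(A_{ij}))$ has norm at most $\|u\|_{jcb}\|A\|_p$ in
$S_p^N[F^*]$. Let $\alpha=\operatorname{diag}(\alpha_i)$. Since
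$1/p'=1/p+1/r$, property (a) and H\"older's inequality give
$\|\alpha\xi\alpha\|_{S_{p'}^N[F^*]}\le\|\alpha\|_{2r}^2\|\xi\|_{S_p^N[F^*]}$.
Now pair $\alpha\xi\alpha$ with $B$ and use (b).
\end{proof}

\noindent{\bf 1.3.} {\it Column and row spaces} :

\medskip
Let $H$ be a Hilbert space, with scalar product linear in the first variable.
The $p$-row space $H_p^r$ and the $p$-column space $H_p^c$ are copies of $H$
as a row and as a column of a Schatten $p$-class. Thus, for $y\in M_N(H)$,
\begin{equation}\label{rowcol}
\begin{split}
 \|y\|^2_{S_p^N[H_p^r]}
 &=\Big\|\Big(\sum_k\langle y_{ik},y_{jk}\rangle\Big)_{ij}\Big\|_{p/2},\\
 \|y\|^2_{S_p^N[H_p^c]}
 &=\Big\|\Big(\sum_k\langle y_{kj},y_{ki}\rangle\Big)_{ij}\Big\|_{p/2}.
\end{split}
\end{equation}
The dual of a $p$-column space is a $p$-row space, and conversely. For a map
between two $p$-row spaces, or between two $p$-column spaces, the c.b.\ norm
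equals the norm \cite{P1}. The following observation and its proof are from
\cite[Section 2]{X}.

\begin{lem}\label{canon}
Let $f$ be a positive functional of norm at most $1$ on $L_{p/2}(M)$, and let
$H$ be the Hausdorff completion of $E$ for $\langle a,b\rangle=f(ab^*)$. Then
the canonical map $E\to H_p^r$ is a complete contraction. If
$\langle a,b\rangle=f(b^*a)$ is used instead, the same holds for
$E\to H_p^c$.
\end{lem}

\begin{proof}
Write $f=\tr(h\,\cdot)$ with $\|h\|_r\le1$. By \eqref{rowcol}, the image of
$A\in S_p^N[E]$ has squared norm $\|(\id\ot f)(AA^*)\|_{p/2}$, which equals
\[
 \sup_{\|\beta\|_r\le1}\big|(\Tr\ot\tr)\big((\beta\ot h)AA^*\big)\big|
 \le\|A\|_p^2 .
\]
Apply (c). For columns, replace $AA^*$ by $A^*A$.
\end{proof}

\section{Decomposition into a row part and a column part}\label{dec}

In this section $u$ satisfies \eqref{G2}. The linear algebra in the first
lemma is that of \cite[Proposition 1.7]{PS}.

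\begin{lem}\label{two}
If $\sum_ka_k\ot b_k=\sum_la'_l\ot b'_l$ in $E\ot F$, then
\[
 \Big|\sum_lu(a'_l,b'_l)\Big|\le
 K_2\big(\|a\|_R^2+\|b\|_C^2+\|a'\|_C^2+\|b'\|_R^2\big).
\]
\end{lem}

\begin{proof}
Regard the sequences as column vectors. Rotating $(a,b)$ to
$(Va,\overline Vb)$, with $V$ a scalar unitary matrix, changes neither the
tensor nor the row and column norms. If $a$ or $b$ is linearly dependent, a
rotation makes one of its terms zero, and deleting the corresponding pair does
not increase the norms. The same applies to $(a',b')$. So we may assume that
each of the four sequences is linearly independent.

Then $a$ and $a'$ are bases of the same space, namely the range of the tensor
viewed as a map $F^*\to E$. Take a singular value decomposition of the change
of basis. After rotating both pairs, we have $a'=\mu a$ with all $\mu_k>0$,
and hence $b'=\mu^{-1}b$. Applying \eqref{G2} to $\mu^{1/2}a$, $\mu^{-1/2}b$
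and $\mu$ gives
\[
 \Big|\sum_lu(a'_l,b'_l)\Big|\le
 K_2\big(\|a'\|_C+\|a\|_R\big)\big(\|b\|_C+\|b'\|_R\big).
\]
Expand the product and use $st\le(s^2+t^2)/2$.
\end{proof}

\begin{prop}\label{split}
There are a decomposition $u=u_1+u_2$ and positive functionals
$f_1,g_1,f_2,g_2$ of norm at most $1$ on $L_{p/2}(M)$ such that, for $a\in E$
and $b\in F$,
\begin{align*}
 |u_1(a,b)|&\le2K_2\big(f_1(aa^*)\,g_1(b^*b)\big)^{1/2},\\
 |u_2(a,b)|&\le2K_2\big(f_2(a^*a)\,g_2(bb^*)\big)^{1/2}.
\end{align*}
\end{prop}

\begin{proof}
We may assume $K_2=1$. Let $Z$ be the self-adjoint part of $L_{p/2}(M)$. For
$z\in Z$, let $\nu(z)$ be the supremum of $f(z)$ over the positive functionals
$f$ of norm at most $1$. Then $\nu$ is sublinear and $\nu(z)\le\|z\|_{p/2}$.
If $z\ge0$, then $\nu(z)=\|z\|_{p/2}$ and $\nu(-z)=0$.

On the real vector space $(E\ot F)\times Z^4$, define
$\Phi(\omega,z_1,z_2,z_3,z_4)$ as the infimum of
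\begin{multline*}
 \nu\Big(z_1+\sum_ka_ka_k^*\Big)+\nu\Big(z_2+\sum_kb_k^*b_k\Big)\\
 +\nu\Big(z_3+\sum_l{a'_l}^*a'_l\Big)+\nu\Big(z_4+\sum_lb'_l{b'_l}^*\Big)
 -\re\sum_lu(a'_l,b'_l)
\end{multline*}
over all representations $\omega=\sum_ka_k\ot b_k-\sum_la'_l\ot b'_l$, empty
sums being allowed. Concatenating and rescaling representations shows that
$\Phi$ is subadditive and positively homogeneous. Lemma \ref{two} gives
$\Phi(0)=0$. Since $\Phi<\infty$ and $0\le\Phi(\zeta)+\Phi(-\zeta)$ for all
$\zeta$, the function $\Phi$ is finite.

By the Hahn--Banach theorem, $\Phi$ dominates a real linear functional. Write
it as
\[
 \re u_1(\omega)+f_1(z_1)+g_1(z_2)+f_2(z_3)+g_2(z_4),
\]
with $u_1$ complex linear on $E\ot F$. The empty representation of $\omega=0$
shows that $f_i,g_i\le\nu$. So their complex linear extensions are positive
and have norm at most $1$. One-term representations give
\[
 \Phi(a\ot b,-aa^*,-b^*b,0,0)\le0,\qquad
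 \Phi(-a\ot b,0,0,-a^*a,-bb^*)\le-\re u(a,b).
\]
With $u_2=u-u_1$, it follows that
\[
 \re u_1(a,b)\le f_1(aa^*)+g_1(b^*b),\qquad
 \re u_2(a,b)\le f_2(a^*a)+g_2(bb^*).
\]
Replace $(a,b)$ by $(te^{i\varphi}a,t^{-1}b)$ and optimize over $t>0$ and
$\varphi\in\mathbb R$.
\end{proof}

\section{A noncommutative Khintchine inequality}\label{sec-khin}

\begin{thm}\label{khin}
For every $n$ there are permutation matrices $U_1^{(m)},\dots,U_n^{(m)}$ of a
common size $N_m$ $(m\ge1)$ such that, for every von Neumann algebra $M$ and
every sequence $a=(a_1,\dots,a_n)$ in $L_p(M)$,
\[
 \limsup_{m\to\infty}\,N_m^{-1/p}\Big\|\sum_kU_k^{(m)}\ot a_k\Big\|_p
 \le2^{1/p}\big(\|a\|_C+\|a\|_R\big).
\]
\end{thm}

\begin{proof}
{\it The matrices.} Let $\FF$ be the free group on $s_1,\dots,s_n$, with left
regular representation $\lambda$ and canonical trace $\tau_\FF$. Let $W$ be
the finite set of reduced words of length at most $2m$. Left multiplication by
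$s_k$ is a partially defined injection of $W$; extend it to a permutation of
$W$. We obtain a homomorphism from $\FF$ to the symmetric group of $W$, under
which each $g\in W$ sends the empty word to $g$. Compose it with the regular
representation of that finite group. The result is a representation $\pi_m$ of
$\FF$ by permutation matrices of size $N_m=|W|!$ such that
\begin{equation}\label{moments}
 N_m^{-1}\Tr\pi_m(g)=\delta_{g,1}=\tau_\FF(\lambda(g)),\qquad g\in W.
\end{equation}
Put $U_k^{(m)}=\pi_m(s_k)$.

\smallskip
{\it Truncation} (after \cite{DR}). Assume $a\ne0$ and let
$\kappa=\|a\|_C+\|a\|_R$. In the algebra $\M$ of 1.1, consider the spectral
projections
\[
 e=1_{[0,\|a\|_C^2]}\Big(\sum_ka_k^*a_k\Big),\qquad
 e'=1_{[0,\|a\|_R^2]}\Big(\sum_ka_ka_k^*\Big).
\]
By \eqref{haag}, $\tau(1-e)=\tau(1-e')=1$. The operators $y_k=e'a_ke$ satisfy
\begin{equation}\label{bounded}
 \sum_ky_k^*y_k\le\|a\|_C^2,\qquad\sum_ky_ky_k^*\le\|a\|_R^2 .
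\end{equation}
In particular they are bounded. As $\Delta_t(y_k)\le t^{-p}\|a_k\|_p^p$, they
belong to $L_q(\M,\tau)$ for every $q>p$. Set
\[
 X_m=\sum_kU_k^{(m)}\ot a_k,\qquad Y_m=\sum_kU_k^{(m)}\ot y_k,\qquad
 Y=\sum_k\lambda(s_k)\ot y_k .
\]
Writing $e,e'$ for $1\ot e,1\ot e'$, we have
$X_m=Y_m+(1-e')X_m+e'X_m(1-e)$. Hence \eqref{haag} and \eqref{distr} give
\begin{equation}\label{trunc}
 t^{-p}\|X_m\|_p^p=\Delta_t(X_m)\le\Delta_t(Y_m)+2N_m,\qquad t>0 .
\end{equation}
It remains to show that $N_m^{-1}\Delta_t(Y_m)\to0$ for every $t>\kappa$.

\smallskip
{\it The free group} (after \cite{HP}). Let $P_k$ and $Q_k$ be the projections
of $\ell_2(\FF)$ onto the spans of the reduced words beginning with $s_k$ and
with $s_k^{-1}$, respectively. They are mutually orthogonal, and
$\lambda(s_k)=P_k\lambda(s_k)+\lambda(s_k)Q_k$. Split $Y=Y'+Y''$ accordingly.
Orthogonality gives
\[
 (Y')^*Y'\le1\ot\sum_ky_k^*y_k,\qquad Y''(Y'')^*\le1\ot\sum_ky_ky_k^*,
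\]
so $\|Y\|_\infty\le\kappa$ by \eqref{bounded}.

\smallskip
{\it Moments.} Fix $q>p$ and $t>\kappa$, and let $2m\ge q$. The expansions of
$(Y_m^*Y_m)^m$ and $(Y^*Y)^m$ involve only words in $W$, with the same
coefficients in $L_1(\M,\tau)$. By Chebyshev's inequality and
\eqref{moments},
\begin{align*}
 N_m^{-1}\Delta_t(Y_m)
 &\le t^{-2m}N_m^{-1}(\Tr\ot\tau)\big(|Y_m|^{2m}\big)
 =t^{-2m}(\tau_\FF\ot\tau)\big(|Y|^{2m}\big)\\
 &\le t^{-2m}\kappa^{2m-q}\,(\tau_\FF\ot\tau)\big(|Y|^{q}\big).
\end{align*}
The last trace is finite and independent of $m$, so the right side tends to
$0$. By \eqref{trunc}, $\limsup_mN_m^{-1}\|X_m\|_p^p\le2t^p$. Let $t$ decrease
to $\kappa$.
\end{proof}

\section{Proof of Theorem \ref{G}}\label{pfG}

i) $\Rightarrow$ ii). Let $a,b,\mu$ have length $n$. By continuity we may
assume that every $\mu_k^{2r}$ is rational. Fix an integer $L\ge2$. Choose
disjoint nonempty finite sets $I_\sigma$, indexed by
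$\sigma\in\{1,\dots,L\}^n$, whose cardinalities are proportional to
$\prod_k\mu_k^{-2r\sigma_k}$. Let $I$ be their union. For $i\in I_\sigma$ put
\[
 d_i=|I_\sigma|^{-1},\qquad\alpha_i=d_i^{1/(2r)} .
\]
With $(\varepsilon_k)$ the standard basis of $\mathbb Z^n$, define the
disjoint sets
\[
 T_k=\bigcup_{\sigma:\,\sigma_k<L}I_\sigma\times I_{\sigma+\varepsilon_k},
 \qquad1\le k\le n .
\]
The choice of cardinalities means that
\begin{equation}\label{ratio}
 \alpha_j=\mu_k\alpha_i\qquad\text{for }(i,j)\in T_k .
\end{equation}
Each $I_\sigma$ has total $d$-mass $1$. Therefore $\sum_id_i=L^n$ and
\begin{equation}\label{mass}
 \sum_{j:\,(i,j)\in T_k}d_j\le1,\qquad\sum_{i:\,(i,j)\in T_k}d_i\le1,\qquad
 \sum_{(i,j)\in T_k}d_id_j=(L-1)L^{n-1}.
\end{equation}

Let $e_{ij}$ be the matrix units of $M_{|I|}$. For $(i,j)\in T_k$ set
\[
 c_{ij}=\Big(\frac{d_id_j}{\alpha_i\alpha_j}\Big)^{1/2},\qquad
 A^{ij}=c_{ij}\,e_{ij}\ot a_k,\qquad B^{ij}=c_{ij}\,e_{ij}\ot b_k .
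\]
This defines two finite sequences $A,B$ in $L_p(M_{|I|}\ot M)$, indexed by
$\bigcup_kT_k$. From \eqref{ratio} and $d_i\alpha_i^{-2}=d_i^{2/p}$ we get
\[
 c_{ij}^2=\mu_k^{-1}\,d_i^{2/p}\,d_j=\mu_k\,d_i\,d_j^{2/p},
 \qquad(i,j)\in T_k .
\]
With $D=\operatorname{diag}(d_i)$, the two inequalities in \eqref{mass} now
give
\[
 \sum A^{ij}(A^{ij})^*\le D^{2/p}\ot\sum_k\mu_k^{-1}a_ka_k^*,\qquad
 \sum(A^{ij})^*A^{ij}\le D^{2/p}\ot\sum_k\mu_ka_k^*a_k .
\]
Since $\Tr D=L^n$, we obtain $\|A\|_C+\|A\|_R\le L^{n/p}[a]_\mu$. The same
holds for $B$ and $b$.

Take the permutation matrices $U_{ij}^{(m)}$ of Theorem \ref{khin}, one for
each $(i,j)\in\bigcup_kT_k$. Our test matrices are
\[
 \wh A_m=\sum U_{ij}^{(m)}\ot A^{ij},\qquad
 \wh B_m=\sum U_{ij}^{(m)}\ot B^{ij}.
\]
They have entries in $E$ and $F$, respectively. Theorem \ref{khin}, applied to
$M_{|I|}\ot M$, yields
\begin{equation}\label{norm}
 \limsup_m\,(N_mL^n)^{-1/p}\|\wh A_m\|_p\le2^{1/p}[a]_\mu,
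\end{equation}
and likewise for $\wh B_m$ and $b$.

View $\wh A_m$ as an $I\times I$ array of blocks of size $N_m$. For
$(i,j)\in T_k$, the $(i,j)$ block has $N_m$ entries equal to $c_{ij}a_k$. All
other entries vanish. The matrix $\wh B_m$ has $c_{ij}b_k$ in the same
positions. Apply Lemma \ref{test}, giving the weight $\alpha_i$ to each of the
$N_m$ indices in block $i$. By \eqref{mass}, the sum on the left of that lemma
is
\[
 N_m\sum_k\sum_{(i,j)\in T_k}\alpha_i\alpha_jc_{ij}^2\,u(a_k,b_k)
 =N_m(L-1)L^{n-1}\sum_ku(a_k,b_k),
\]
and the right side is
$\|u\|_{jcb}(N_mL^n)^{1/r}\|\wh A_m\|_p\|\wh B_m\|_p$. Divide by $N_mL^n$ and
let $m\to\infty$. Since $1-1/r=2/p$, \eqref{norm} gives
\[
 \Big(1-\frac1L\Big)\Big|\sum_ku(a_k,b_k)\Big|
 \le2^{2/p}\|u\|_{jcb}\,[a]_\mu[b]_\mu .
\]
Letting $L\to\infty$ proves ii) with $K_2\le2^{2/p}K_1$.

\medskip
The remaining implications follow from Proposition \ref{split} by routine
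arguments, as in \cite{PS,X}.

\medskip
ii) $\Rightarrow$ iii). Add the two inequalities of Proposition \ref{split}.
This gives $K_3\le2K_2$.

\medskip
iii) $\Rightarrow$ iv). Note that
$f_2(a_k^*a_k)g_2(b_kb_k^*)=f_2(\mu_ka_k^*a_k)g_2(\mu_k^{-1}b_kb_k^*)$. Summing
over $k$ and using the Cauchy--Schwarz inequality gives $K_4\le K_3$.

\medskip
iv) $\Rightarrow$ ii). Apply iv) to $\mu^{-1/2}a$, $\mu^{1/2}b$ and the
weights $\mu_k^2$. The two terms obtained occur in the expansion of
$[a]_\mu[b]_\mu$, so $K_2\le K_4$.

\medskip
ii) $\Rightarrow$ v). Take $u_1,u_2$ from Proposition \ref{split}. Let
$j_E:E\to H_p^r$ and $j_F:F\to G_p^c$ be the complete contractions that Lemma
\ref{canon} associates with $f_1(aa^*)$ and $g_1(b^*b)$. The estimate for
$u_1$ says that $\wt u_1=j_F^*\,S\,j_E$ for an operator $S:H\to G^*$ of norm
at most $2K_2$. Since $(G_p^c)^*$ is a $p$-row space, the map
$S:H_p^r\to(G_p^c)^*$ has c.b.\ norm at most $2K_2$. Thus
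$\gamma_{R_p}(\wt u_1)\le2K_2$. Exchanging rows and columns gives
$\gamma_{C_p}(\wt u_2)\le2K_2$.

\medskip
v) $\Rightarrow$ vi). Let $K>K_5$. Write $\wt u_1=w_1v_1$ through $R_p$ and
$\wt u_2=w_2v_2$ through $C_p$, with $\|v_i\|_{cb}\le1$ and
$\|w_i\|_{cb}\le K$. Put $v(a)=(v_1a,v_2a)$ and $w(\xi,\eta)=w_1\xi+w_2\eta$.
Then $\wt u=wv$. By (c) and (d), $\|v\|_{cb}\le2^{1/p}$ and
$\|w\|_{cb}\le2^{1/p'}K$. Hence $K_6\le2K_5$.

\medskip
vi) $\Rightarrow$ i). The c.b.\ norm is submultiplicative, so $K_1\le K_6$.
This completes the proof of the equivalences and of \eqref{constants}. \qed

\section{An application}\label{appli}

Generalized circular systems enter \cite{X} a second time, in the implication
i) $\Rightarrow$ ii) of the little Grothendieck theorem
\cite[Theorem 0.2]{X}. The matrices $\wh A_m$ replace them there too. The
other implications of that theorem do not use these systems, and we do not
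repeat them.

\begin{cor}[Xu]
Let $0\le\theta\le1$ and $1/q=(1-\theta)/p+\theta/p'$. If $v:E\to H_q^c$ is a
complete contraction, then for all finite sequences $a$ in $E$ and $\mu$ in
$(0,\infty)$,
\[
 \sum_k\|v(a_k)\|^2\le8\Big[(1-\theta)
 \Big\|\sum_k\mu_k^{\theta}a_k^*a_k\Big\|_{p/2}
 +\theta\Big\|\sum_k\mu_k^{\theta-1}a_ka_k^*\Big\|_{p/2}\Big].
\]
\end{cor}

\begin{proof}
For $y\in M_N(H)$ and positive numbers $\alpha_i$ we have
\[
 \sum_{i,j}\alpha_i^{2\theta}\alpha_j^{2-2\theta}\|y_{ij}\|^2
 \le\Big(\sum_i\alpha_i^{2r}\Big)^{1/r}\|y\|^2_{S_p^N[H_q^c]} .
\]
For $\theta=0,1$ this follows from \eqref{rowcol} and H\"older's inequality,
as $H_{p'}^c=H_p^r$. The other cases follow by complex interpolation, since
$S_p^N[H_q^c]=(S_p^N[H_p^c],S_p^N[H_p^r])_\theta$ by \cite{P1}.

Use this inequality in place of Lemma \ref{test}, with
$y=(\id\ot v)(\wh A_m)$. On $T_k$ we have
$\alpha_i^{2\theta}\alpha_j^{2-2\theta}=\mu_k^{1-2\theta}\alpha_i\alpha_j$.
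Letting $m\to\infty$ and then $L\to\infty$ as before, we obtain
\[
 \sum_k\mu_k^{1-2\theta}\|v(a_k)\|^2\le2^{2/p}[a]_\mu^2 .
\]
Replace $a_k$ by $\mu_k^{\theta-1/2}a_k$, and then $\mu_k^2$ by $t\mu_k$ with
$t>0$. If $P$ and $Q$ denote the two $L_{p/2}$-norms in the statement, this
becomes
\[
 \sum_k\|v(a_k)\|^2
 \le2^{2/p}\big((t^\theta P)^{1/2}+(t^{\theta-1}Q)^{1/2}\big)^2 .
\]
For $a\ne0$, take $t=Q/P$. The right side is then at most
$8P^{1-\theta}Q^\theta\le8\big((1-\theta)P+\theta Q\big)$.
\end{proof}

\end{document}
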